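# The directed Fukaya category of a complexified Morse function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the directed Fukaya $A_\infty$-category of a Lefschetz fibration complexifying a Morse–Smale function is quasi-isomorphic to the dg category of chains on the Morse flow category. The result holds in all dimensions $n\ge2$, for arbitrary Morse indices, with $\mathbb Z$-gradings and integer coefficients. It applies to Giroux's Lefschetz fibrations on the cotangent bundles of all closed manifolds, and also to fibrations whose real part is not closed.

## 1. Introduction

### Previous results

Seidel [S1, §§7–8] conjectured that the directed Fukaya category of a suitable real Lefschetz fibration is described by Morse theory on the real part. He observed that this holds when the fibres are surfaces.

Johns [J1, Theorem B] proved such a statement for closed four-manifolds with a self-indexing Morse function having critical values $0,2,4$ and a unique maximum and minimum. His isomorphism is on homology, is ungraded, and has $\mathbb Z/2$ coefficients. He also sketched the case of three critical values in higher dimensions.

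Giroux [G] has since extended every Morse function on a closed manifold $N$, with an adapted Morse–Smale gradient, to a Lefschetz fibration on $T^*N$. These fibrations are also studied in M. Srećković's thesis, cited in [G]. As I recall it, that thesis treats the homology-level comparison in low dimensions; I have not been able to consult it.

Fourel [Fo] recently identified the flow category with an exit path category. The theorems of [NZ, GPS] relate Fukaya categories of cotangent bundles to constructible sheaves. I know of no previous computation of the directed category of vanishing cycles for general Morse functions, even on homology.

### Setting

Let $(E,\omega=d\lambda)$ have dimension $2n\ge4$. Let $\pi=f+\mathrm ig$ be an exact Lefschetz fibration on $E$, over $\mathbb C$ or a disc. This means the following.

**(L1)** There are finitely many critical points, all interior. Near each there are complex coordinates in which $\pi=c+\sum w_k^2$ and $\omega$ is a positive $(1,1)$-form at the origin. Elsewhere the fibres are symplectic, and $d\pi$ preserves orientation on their $\omega$-orthogonal complements, the horizontal planes.

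**(L2)** One of two conditions holds.

- The map $\pi$ is proper, its regular fibres are Liouville domains, and the horizontal planes are tangent to the horizontal boundary.
- The regular fibres are Liouville manifolds, and horizontal curves that start in a compact set and have projections of bounded length stay in a compact set.

We assume that the critical points $a_1,\dots,a_m$ have real critical values $c_1\ge\dots\ge c_m$. Let $V_1,\dots,V_m$ be the vanishing cycles for paths in the upper half-plane. The directed Fukaya category $\mathcal A(V_1,\dots,V_m)$ has morphisms $CF^*(V_i,V_j)$ for $i<j$, the ground ring $\Bbbk$ for $i=j$, and zero for $i>j$.

Define $X$ by $\omega(\cdot,X)=dg$. It is horizontal, it preserves $g$, and $Xf<0$ off the critical points. Let $I$ be the union of the critical points and the trajectories of $X$ joining them. Equivalently, $I$ is the union of the bounded complete trajectories. It is compact. Our hypotheses are:

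**(H1)** $I$ lies in an exact Lagrangian submanifold $N\subset\pi^{-1}(\mathbb R)$, not necessarily closed.

Then $X$ is tangent to $N$, and $f|_N$ is Morse (see §4). Write $\nu=X|_N$, with flow $\phi_t$.

**(H2)** $\nu$ is a negative gradient of $f|_N$ and is Morse–Smale.

That $\nu$ is a gradient is automatic if $\omega$ is Kähler in the charts of (L1).

Let $M_{ij}$ be the space of unparametrised trajectories from $a_i$ to $a_j$, and $\overline M_{ij}$ its compactification by broken trajectories. The **flow dg category** $\mathcal C$ is the directed category with
$$\mathcal C(i,j)=C_{-*}(\overline M_{ij};\Bbbk)\qquad(i<j).$$
Here chains are singular, and composition is the Eilenberg–Zilber product followed by concatenation.

Without further data, we take $\Bbbk=\mathbb Z/2$ and forget gradings. For gradings, we fix a quadratic volume form on $E$ for which $N$ is gradable. For $\Bbbk=\mathbb Z$, we also fix an oriented background bundle $\Xi$ on $E$ such that $TN\oplus\Xi|_N$ is Pin. Vanishing cycles carry the brane structures induced by their thimbles.

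### Results

**Theorem.** *Assume (H1) and (H2). For suitable gradings of the $V_i$, there is an $A_\infty$ quasi-isomorphism*
$$\mathcal A(V_1,\dots,V_m)\longrightarrow\mathcal C,\qquad V_i\mapsto i.$$
*In particular, $HF^{-k}(V_i,V_j)\cong H_k(\overline M_{ij})$ for $i<j$, and the triangle product is concatenation of trajectories.*

**Corollary.** *Let $N$ be any closed manifold of dimension at least two, with any Morse function and adapted Morse–Smale gradient. The directed Fukaya category of Giroux's fibration $T^*N\to\mathbb C$, with background class $w_2(N)$, is quasi-isomorphic to the flow dg category, as a $\mathbb Z$-graded $A_\infty$-category over $\mathbb Z$.*

Compared with [J1], this removes the restrictions on dimension and Morse indices, determines all higher products, and includes gradings and signs. The Theorem also does not require $E$ to be a cotangent bundle.

### Method

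We move the thimbles until they meet only inside $N$, along thickenings of the spaces $M_{ij}$. We then perturb them by rapidly oscillating functions, which forces all holomorphic polygons to have small diameter. An acyclic carrier argument produces the functor. The only triangle we need to count is constant.

The doubling construction is adapted from [S2, §18]. Using the module defined by the zero section is suggested by [A]. The role of the cotangent lift of $\nu$ comes from [G].

## 2. Standard results used

We follow the conventions of [S2]. On $T^*N$, with points $(z,\zeta)$, we use $\omega=d(\zeta\,dz)$.

**(A) Directed categories** [S2, §§5, 8–12]. The directed category of an ordered collection of closed exact branes depends, up to quasi-isomorphism, only on their Hamiltonian isotopy classes. If they are pairwise transverse and have no triple points, it can be computed with generic domain-dependent almost complex structures and no Hamiltonian terms.

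**(B) Floer's theorem** ([F]; see also [P]). Let $\widehat N$ be a closed Riemannian manifold, and let $h_0,h_1$ be sufficiently $C^\infty$-small functions. There is a family $J_t$, obtained from the metric almost complex structure by fibrewise translations, with the following property. The Floer strips between the graphs of $dh_0$ and $dh_1$ correspond bijectively, by projection, to the gradient lines of $h_1-h_0$. They are regular if $h_1-h_0$ is Morse–Smale.

With brane structures pulled back from $\widehat N$, the Floer complex is then the Morse cochain complex of $h_1-h_0$. This includes signs. Indeed, the ratio of the two orientations is locally constant on trajectory spaces and multiplicative under breaking. So the complexes differ by a rank one local system, which is trivial because $HF^0\cong H^0(\widehat N;\mathbb Z)$.

**(C) Trajectory spaces** [Q1, Q2]. The space $\overline M_{ij}$ is a compact topological manifold with boundary, with interior $M_{ij}$.

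For non-closed $N$, extend the Morse data generically from a neighbourhood of $I$ to a closed manifold. Our spaces are open and closed in the trajectory spaces of the extension, so (C) still holds.

We regard a broken trajectory as a compact subset of $N$ and use the Hausdorff metric. Concatenation is then union, and
$$\operatorname{dist}(A\cup B,A'\cup B')\le\max\{\operatorname{dist}(A,A'),\operatorname{dist}(B,B')\}.\tag{1}$$

## 3. From vanishing cycles to spheres in a total space

Write $u+\mathrm iv$ for the coordinate on the base.

**Lemma 1.** *We may replace $E$ by a proper fibration $E_-$ over $[u_0,\infty)\times[-v_0,v_0]$, with fibre a Liouville domain $F$, such that:*

1. *The set $I$, the germ of $(E,\pi,N)$ along $I$, and the Hamiltonian isotopy classes of the $V_i$ are unchanged.*
2. *The form is the product $\omega_F+du\wedge dv$ near the horizontal boundary, near $v=\pm v_0$, and for large $u$.*
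3. *The vertical thimble $\Delta_i$, over $\{c_i\}\times[0,v_0]$, has boundary $V_i$. The $V_i$ are pairwise transverse without triple points, and are disjoint when their critical values agree.*

*Proof.* Choose a thin rectangle $[u_0,u_1]\times[-v_0,v_0]$ around the critical values. Let $F=\pi^{-1}(u_1)$. Let $Z\subset F$ be the set of points whose forward trajectories converge to critical points; it is compact by (L2).

Transport vertically along the right edge, and then horizontally. This gives coordinates $(q,u,v)$, for $(q,v)\notin Z\times\{0\}$, in which
$$\omega=\omega_F+dk\wedge dv,\qquad \partial_uk>0.$$
Here $u_1-k$ is the flow time of $X$ from the right edge.

If $F$ is noncompact, replace it by a large Liouville subdomain containing $Z$ in its interior, and discard the points whose $q$-coordinate lies outside it. What remains over the rectangle is compact by (L2). Floer theory of closed exact Lagrangians can be computed in any Liouville subdomain containing them.

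Extend the fibration to the right by extending $k$, with $\partial_uk>0$ and $k=u$ for large $u$. Then replace $k$ by $\chi k+(1-\chi)u$. Here $\chi(q,v)$ equals $1$ near $Z\times\{0\}$, and vanishes near $\partial F$ and for $|v|\ge v_0/2$.

The inequality $\partial_uk>0$ persists. Horizontal transport is unchanged, as is a neighbourhood of $I$. Hence the vanishing cycles for paths close to the real axis are unchanged. Shrink $N$ into that neighbourhood.

Finally, a generic small change of $k$ in $v_0/2<v<3v_0/4$, near the lines $u=c_i$, puts the cycles with different critical values in general position. Thimbles over the same line are disjoint. ∎

Put $b=\mathrm i(v_0+1)$. Let $E_+$ be a copy of $E_-$ with projection $2b-\pi$. Join $E_-$ to $E_+$ by the product $F\times\mathbb R\times[v_0,v_0+2]$. The primitives and the grading and background data glue. Call the result $\widetilde E$.

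We always work over a sufficiently large compact disc in the base. We take almost complex structures for which $\pi$ is holomorphic near the vertical boundary, and which are products of contact type near the horizontal boundary. The usual maximum principles then apply.

Choose arcs $\gamma_i$ in the middle strip from $u=c_i$ at the bottom to $u=-c_i$ at the top, vertical near their ends. Require them to meet only at $b$, apart from common ends when $c_i=c_j$. Near $b$, make them straight, with angles in $(0,\pi)$ strictly decreasing in $i$. The union of $\Delta_i$, $V_i\times\gamma_i$ and the copy of $\Delta_i$ in $E_+$ is a Lagrangian sphere $S_i$.

**Lemma 2.** $\mathcal A(S_1,\dots,S_m)\simeq\mathcal A(V_1,\dots,V_m)$.

*Proof.* All intersections lie over $b$. Use product almost complex structures over a small disc about $b$, and let $w$ be a holomorphic polygon.

Each side of $\pi\circ w$ is a loop in the arc $\pi(S_i)$. So the boundary has winding number zero about every point of the small disc off the arcs. Holomorphicity implies that $\pi\circ w$ omits those points. By the open mapping theorem and connectedness, $\pi\circ w\equiv b$.

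The linearised operator splits into the fibre operator and a scalar operator whose boundary conditions are the lines $T_b\gamma_i$. Since the angles decrease, all base intersections have degree zero, so the scalar operator has index zero. Its kernel vanishes by Stokes' theorem. It is therefore invertible, and its determinant is canonically oriented, compatibly with gluing. Thus the regular oriented moduli spaces in $F$ and in $\widetilde E$ agree. ∎

## 4. Making the spheres meet inside $N$

### Local form

At $a_i$, the complex Hessian of $\pi$ is real on the Lagrangian plane $T_{a_i}N$. Diagonalising gives linear symplectic coordinates with $T_{a_i}N=\{\zeta=0\}$ and
$$\pi=c_i+\tfrac12\sum\lambda_k(z_k-\mathrm i\zeta_k)^2+O(3),\qquad\lambda_k\in\mathbb R\setminus\{0\}.$$
In particular, $f|_N$ is Morse. Choose a Weinstein neighbourhood of $N$ that induces these linear coordinates at the critical points.

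Split $z=(x,y)$ according to whether $\lambda_k>0$ or $\lambda_k<0$, and split $\zeta=(\xi,\eta)$ dually. Straighten the local stable and unstable manifolds of $\nu$. Then
$$\nu=(-A(z)x,\;B(z)y),\tag{2}$$
with $A(0)$ and $B(0)$ positive definite. The thimble $\Delta_i$ is the unstable manifold of the Hamiltonian field of $f$. Its tangent space at $a_i$ is $\{\xi=-x,\ \eta=y\}$.

The Hamiltonian $\zeta(\nu)$ generates the cotangent lift of $\phi_t$. We use the Morse–Smale condition in the following form.

**Lemma 3.** *A bounded complete trajectory of the cotangent lift, lying over $I$, has $\zeta\equiv0$.*

*Proof.* The pairing of $\zeta(t)$ with any solution of the linearised flow is constant. So $\zeta$ annihilates the vectors that decay in forward time and those that decay in backward time. These span the tangent space, by (H2). ∎

**Lemma 4.** *There is a function $H$ on $E_-$, equal to $g$ outside a small neighbourhood of $I$, such that:*

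1. *$H=\zeta(\nu)$ near $I$;*
2. *$X_Hf<0$ off the $a_i$;*
3. *$H>0$ on $\Delta_i\setminus\{a_i\}$;*
4. *the union of the bounded complete trajectories of $X_H$ is $I$.*

*Proof.* Write $g=\zeta(\nu)+R$. Then $R=\sum\zeta_k\zeta_lR_{kl}$, where the $R_{kl}$ vanish at the critical points. Put
$$H_s=g-\psi(z)\chi(|\zeta|/s)R,$$
where $\psi$ and $\chi$ are cutoffs equal to $1$ near $I$ and near $0$, respectively.

Let $\varrho$ be the distance to the critical set. Then $|d(H_s-g)|\le Cs\varrho$ and $|H_s-g|\le Cs\varrho^2$. On the other hand, $Xf\le-c\varrho^2$ on compact sets, and $g\ge c\varrho^2$ on the thimbles. So (1)–(3) hold for small $s$.

As $s\to0$, bounded complete trajectories of $X_{H_s}$ approach $I$, since their limits are bounded complete trajectories of $X$. Near $I$ they satisfy
$$\dot z=\nu+O(|\zeta|),\qquad\dot\zeta=-\zeta\circ D\nu+O(|\zeta|^2),$$
uniformly in $s$. Suppose that some have $\zeta\not\equiv0$ for a sequence $s\to0$. Translate time so that $|\zeta|$ is maximal at $0$, and divide $\zeta$ by this maximum. A subsequential limit contradicts Lemma 3.

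So for small $s$ all these trajectories lie in $N$, where $X_{H_s}=X$. This proves (4). ∎

Let $\Phi_t$ be the flow of $H$. It is defined on $E_-$ for all $t\le0$.

Trajectory segments with both ends sufficiently close to $I$ stay close to $I$. Otherwise, a limit would give a bounded complete trajectory outside $I$. Taking the union of such segments, we obtain a relatively compact open neighbourhood $U$ of $I$ which meets each trajectory in an interval. We take $U$ so small that $H=\zeta(\nu)$ near its closure.

From now on, replace $N$ by $\bigcup_{t\ge0}\Phi_{-t}(N\cap U)$. By the interval property, this is an embedded Lagrangian homotopy equivalent to $N\cap U$. It therefore remains exact and retains its brane structure.

The foliation of $U$ by cotangent fibres likewise extends invariantly. A Lagrangian foliation transverse to $N$ determines a unique germ of Weinstein chart [W]. In this chart, $\Phi_{-t}$ is the cotangent lift of $\phi_{-t}$ near $N$.

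### Flattening the thimbles

Near $a_i$, the thimble is the graph of $d\varphi_i$, where
$$\varphi_i=\tfrac12(|y|^2-|x|^2)+O(3).$$
On this graph $H=\nu\varphi_i$. Cut off the cubic remainder in a small ball. By (2), this preserves the positivity of $H$ off $a_i$.

Choose a smooth convex function $\kappa_1$ on $[0,\infty)$ that vanishes exactly on $[0,1]$ and equals $s^2/2$ for $s\ge3$. For small $r>0$, put $\kappa(s)=r^2\kappa_1(s/r)$. On a fixed smaller ball, replace $\varphi_i$ by
$$\kappa(|y|)-\kappa(|x|),$$
using a cutoff independent of $r$. The change is $O(r)$ in $C^1$, so $H$ stays positive where the cutoff varies.

Let $Q_i(s)=\{|x|\le s,\ |y|\le s\}\subset N$. We have obtained a Lagrangian disc $D_i$, isotopic to $\Delta_i$ relative to a neighbourhood of its boundary, with
$$H|_{D_i}\ge0,\qquad D_i\cap\{H=0\}=Q_i(r).\tag{3}$$

When two critical points $a_i,a_j$ are involved, primes denote coordinates at $a_j$.

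**Lemma 5.** *For every sufficiently small $r$ there is $T_0$ with the following property. Let $(z,\zeta)$ be a trajectory of the cotangent lift on $[0,T]$, where $T\ge T_0$, $z(0)\in Q_i(2r)$ and $z(T)\in Q_j(2r)$. Suppose that:*

- *$\eta(0)$ is a multiple of $y(0)$, and vanishes if $|y(0)|<r$;*
- *$\xi'(T)$ is a multiple of $x'(T)$, and vanishes if $|x'(T)|<r$.*

*Then $\zeta\equiv0$.*

*Proof.* Otherwise there are counterexamples with $r\to0$ and, for each $r$, with $T$ as large as we like. The base trajectories lie in $U$. Long trajectories in $U$ pass arbitrarily close to a critical point, so we may assume that $T\to\infty$ and $\min_t|\nu(z(t))|\le r^2$.

Normalise $\max|\zeta|=1$. The conserved quantity $\zeta(\nu)$ is then at most $r^2$ in absolute value.

Near time $0$, the trajectories subconverge to a solution over $a_i$ that is bounded in forward time. Since $\xi$ grows exponentially over $a_i$, we get $\xi(0)\to0$. By (2) and the hypothesis on $\eta(0)$,
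$$cr|\eta(0)|\le|\eta(0)\cdot By(0)|\le r^2+Cr|\xi(0)|.$$
Hence $\zeta(0)\to0$. In the same way, $\zeta(T)\to0$.

The times at which $|\zeta|=1$ therefore become infinitely far from both ends. Recentring at such times gives a nonzero bounded complete solution over $I$. This contradicts Lemma 3. ∎

Fix a small $r$, and then a large $T$. The disc $\Phi_{-iT}D_i$ has boundary $V_i$ over $u=c_i+iT$. These positions increase strictly with $i$, while the positions $-c_i$ in $E_+$ increase weakly. Join them by arcs that are disjoint apart from common upper ends. This closes the discs up to spheres $L_i$.

The sphere $L_i$ is Lagrangian isotopic to $S_i$: flatten the lower disc, then flow it while dragging the arc. Since $n\ge2$, the isotopy is Hamiltonian. By (A) and Lemma 2, it remains to compute $\mathcal A(L_1,\dots,L_m)$.

Put
$$K_i=\phi_{-iT}Q_i(r),\qquad O_i=\phi_{-iT}\operatorname{int}Q_i(2r),\qquad K_{ij}=K_i\cap K_j.$$
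Transport the coordinates $(x,y)$ to $O_i$. Near $K_i$, the sphere $L_i$ is the graph of $dh_i$, where
$$h_i=\kappa(|y|)-\kappa(|x|).$$
Also put $L_0=K_0=N$ and $h_0=0$.

**Lemma 6.** *For large $T$, we have $L_i\cap L_j=K_{ij}$ for all $0\le i<j$.*

*Proof.* For $i=0$ this follows from (3), since $H|_N=0$.

For $i\ge1$, intersections correspond to trajectories of $H$ of duration $(j-i)T$ from $D_i$ to $D_j$. Since $f$ is monotone along them, they lie in a fixed compact set. As $T\to\infty$ they pass arbitrarily close to critical points, so their $H$-values tend to zero. By (3), their ends approach $Q_i(r)$ and $Q_j(r)$.

These trajectories therefore lie in $U$ and satisfy the hypotheses of Lemma 5. So they lie in $N$, with ends in $Q_i(r)$ and $Q_j(r)$. ∎

## 5. The topology of the intersections

Fix $1\le i<j$. On $O_i\cap O_j$ we have four radial functions $|x|,|y|,|x'|,|y'|$. Call one *active* at a point if its value there is at least $r$. Lemma 5 implies:

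$(*)$ *The differentials of the components of $x$ and $y'$, together with those of the active functions among $|y|$ and $|x'|$, are linearly independent.*

Indeed, a linear relation equates a covector $\xi\,dx+\alpha\,d|y|$ with a covector $\eta'\,dy'+\alpha'\,d|x'|$. By Lemma 5, both vanish. In particular, the differentials of all the active radial functions are independent.

For $r\le s<2r$, let $W(s)$ be the compact set on which all four radial functions are at most $s$. By $(*)$, it is a manifold with corners. Also by $(*)$, the map
$$(x,y'):W(s)\to D(s):=\{|x|\le s,\ |y'|\le s\}$$
is a submersion, and remains one on the faces and corner defined by $|y|=s$ and $|x'|=s$. Ehresmann's theorem gives
$$W(s)\cong Y(s)\times D(s),\qquad Y(s)=W(s)\cap\{x=0,\ y'=0\}.\tag{4}$$
Each point of $Y(s)$ lies on a trajectory from $a_i$ to $a_j$.

**Lemma 7.** *The resulting map $Y(s)\to\overline M_{ij}$ is a homotopy equivalence.*

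*Proof.* For $\gamma\in M_{ij}$, let $\tau(\gamma)$ be the time from its exit from $Q_i(s)$ to its entry into $Q_j(s)$. With $T'=(j-i)T$,
$$Y(s)\cong\{(\gamma,t):0\le t\le T'-\tau(\gamma)\}\simeq\{\tau\le T'\}.$$
This description holds for any duration $T'$, and the space on the left is compact. So $\tau$ is proper.

Applying $(*)$ where $|y|=|x'|=s$ shows that every $T'\ge T_0$ is a regular value of $\tau$. Hence $\{\tau\le T'\}\hookrightarrow M_{ij}$ is a homotopy equivalence. Now use (C). ∎

Write $W_{ij}=W(3r/2)$. It follows that $K_{ij}=W(r)\hookrightarrow W_{ij}$ is a homotopy equivalence.

For $z\in W_{ij}$, define the compact set
$$\Gamma_{ij}(z)=\{\phi_tz:iT\le t\le jT\}.$$
Wherever all the terms are defined,
$$\Gamma_{ik}(z)=\Gamma_{ij}(z)\cup\Gamma_{jk}(z).\tag{5}$$

Segments whose ends tend to $a_i$ and $a_j$ subconverge to broken trajectories. So $\Gamma_{ij}(z)$ approaches $\overline M_{ij}$ as $r\to0$, uniformly in $z$ and $T$.

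By (C), $\overline M_{ij}$ is a neighbourhood retract of the metric space of compact subsets of $N$. Composing $\Gamma_{ij}$ with a fixed retraction gives continuous maps
$$\ell_{ij}:W_{ij}\to\overline M_{ij},\qquad \sup\operatorname{dist}(\ell_{ij},\Gamma_{ij})\to0\quad(r\to0).\tag{6}$$
On $Y(3r/2)$, the map $\ell_{ij}$ is close to the map of Lemma 7, and hence homotopic to it. Thus **$\ell_{ij}$ is a homotopy equivalence** for small $r$.

## 6. Making holomorphic polygons small

In this section $r$ and $T$ are fixed. Since $N$ is exact, we may take the primitive of $\omega$ to be $\zeta\,dz$ near $\bigcup_{i\ge1}K_i$. Since $K_i$ is connected, a primitive function on $L_i$ then equals $h_i$ near $K_i$.

For $i\ge1$, perturb $L_i$ by replacing $h_i$ with
$$h_i^\varepsilon=h_i+\varepsilon\chi_i\psi_i+O(\varepsilon^2).\tag{7}$$
Here $\psi_i$ is a smooth function, $\chi_i$ is a cutoff equal to $1$ near $K_i$, and the last term is generic. Leave $L_0$ fixed. Put $G_{ij}=h_i^\varepsilon-h_j^\varepsilon$.

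For small $\varepsilon$, the intersections $L_i^\varepsilon\cap L_j^\varepsilon$ are the critical points of $G_{ij}$ near $K_{ij}$. At such a point, independence of the active differentials shows that each $\kappa'$ term is $O(\varepsilon)$. By convexity, $\kappa(s)\le(s-r)\kappa'(s)$ for $s\ge r$. Hence
$$G_{ij}=\varepsilon(\psi_i-\psi_j)+o(\varepsilon)\quad\text{at these critical points}.\tag{8}$$

By Stokes' theorem, a polygon with sides labelled $i_0<\dots<i_d$, inputs $p_1,\dots,p_d$ and output $p_0$ has area
$$\sum_{k=1}^dG_{i_{k-1}i_k}(p_k)-G_{i_0i_d}(p_0).\tag{9}$$

We use almost complex structures that are uniformly bounded and uniformly tamed with respect to a fixed metric.

**Monotonicity** (compare [Si]). *Suppose that a nonconstant polygon passes through the centre of a small ball of radius $\varrho$, and that the ball meets at most one of its boundary Lagrangians. Then its area in the ball is at least $c\varrho^2$, uniformly for small $\varepsilon$.*

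The usual proof allows domain-dependent structures. Let $A(t)$ be the area in the concentric ball of radius $t$, and $l(t)$ the length of the curve on its boundary sphere. Stokes' theorem and the isoperimetric inequality, for loops and for arcs ending on one Lagrangian, give $A\le Cl^2$. Uniform tameness and the coarea formula give $A'\ge cl$ almost everywhere. Since $A(t)>0$ for $t>0$, integration gives the claim.

By (8) and (9), areas are $O(\varepsilon)$. Monotonicity, Lemma 6 and connectedness therefore confine each polygon to an $o(1)$-neighbourhood of the union of the $K_{ij}$, taken over pairs of its labels. When $L_0$ is a label, we count only polygons in a fixed small compact neighbourhood of that union. They never reach its boundary, so the $A_\infty$ relations hold with $L_0$ included.

**Local invariance** (compare [P]). Two families (7) differ by Hamiltonian isotopies of size $O(\varepsilon)$. The continuation strips, and the triangles in the usual homotopy for the product, have energy and inhomogeneous terms $O(\varepsilon)$. By Gromov compactness, those in a fixed small neighbourhood of the relevant $K_{ij}$ converge to constants in these sets. They therefore avoid the boundary of that neighbourhood. Consequently the groups $HF(L_i^\varepsilon,L_j^\varepsilon)$, their splittings by components of $K_{ij}$, and their triangle products do not depend on the family (7).

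**Lemma 8.** *Given $\delta>0$, one can choose the $\psi_i$ and a constant $C_0$ so that, for small $\varepsilon$:*

1. *All critical values of $G_{ij}$ on $W_{ij}$ lie in $(-C_0\varepsilon,C_0\varepsilon)$.*
2. *Every polygon with labels in $\{1,\dots,m\}$ projects to a subset of $N$ of diameter at most $\delta$.*
3. *Every broken negative gradient line of $G_{ij}$ that starts at a critical point and stays in $\{G_{ij}\ge-C_0\varepsilon\}$ has diameter at most $\delta$.*

*The metrics in (3) may be any metrics fixed in advance.*

*Proof.* We may assume $\delta$ is small. Cover the sets $K_{ij}$, $1\le i<j$, by finitely many open balls of radius $\delta/8$, with centres $z_\alpha$. Put
$$\sigma_\alpha=\operatorname{dist}(\cdot,z_\alpha)-r_\alpha,$$
with generic $r_\alpha\in(\delta/4,\delta/3)$.

By Sard's theorem, the hypersurfaces $\sigma_\alpha=0$ are in general position with each other and with the faces of each $K_{ij}$. By compactness, there is $0<e<\delta/16$ with the following property near each $K_{ij}$. The differentials of the active radial functions, and of those $\sigma_\alpha$ with $|\sigma_\alpha|\le2e$, are uniformly linearly independent.

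Let $\chi$ be a cutoff equal to $1$ on $[-e,e]$ and supported in $[-2e,2e]$. For a large constant $\Lambda$, set
$$\psi_j=j\sum_\alpha\chi(\sigma_\alpha)\sin(\Lambda\sigma_\alpha)\qquad(1\le j\le m).$$
All constants below are independent of $\Lambda$, although $\varepsilon$ is taken small depending on $\Lambda$.

The $\psi_j$ are bounded independently of $\Lambda$. So (8) gives (1), and (9) bounds all areas by $C_1\varepsilon$.

Let $\Sigma=\{s\in[-e,e]:|\cos\Lambda s|\ge\frac12\}$. For large $\Lambda$ it has measure at least $e$. The form $dh_i-dh_j$ is a combination of active differentials. Uniform independence therefore gives, near $K_{ij}$,
$$|dG_{ij}|\ge c\varepsilon\Lambda\quad\text{whenever some }\sigma_\alpha\in\Sigma.\tag{10}$$

Suppose the projection of a polygon has diameter greater than $\delta$. Then some $\sigma_\alpha$ takes every value in $[-e,e]$ on it.

Put $\varrho=c'\varepsilon\Lambda$, with $c'$ small. Consider a ball of radius $\varrho$ centred at a point of the polygon where $\sigma_\alpha\in\Sigma$. If it met both $L_i^\varepsilon$ and $L_j^\varepsilon$, it would be near $K_{ij}$. There the two Lagrangians are uniformly Lipschitz graphs, so $|dG_{ij}|\le C\varrho$ at the projection of the centre. This contradicts (10).

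Thus each such ball meets at most one Lagrangian. Since $\Sigma$ has measure at least $e$, we can find at least $c/\varrho$ disjoint such balls. By monotonicity the area is at least $c''\varrho=c''c'\varepsilon\Lambda$. For large $\Lambda$ this exceeds $C_1\varepsilon$, proving (2).

Along a gradient line as in (3), we have $\int|dG_{ij}|\,ds\le2C_0\varepsilon$, where $s$ is arclength. Such a line stays near $K_{ij}$, since $|dG_{ij}|$ is bounded below away from that set. If its diameter exceeded $\delta$, then (10) would bound the integral below by $c\varepsilon\Lambda$. This is impossible for large $\Lambda$. ∎

## 7. The Floer complexes and an augmentation

Fix $1\le i<j$. Write $W=W_{ij}$, $G=G_{ij}$ and $l=\dim x+\dim y'$. Let $W^-$ be the union of the faces $|x|=3r/2$ and $|y'|=3r/2$. By (4),
$$(W,W^-)\cong Y\times(D^l,\partial D^l),\qquad Y=Y(3r/2).\tag{11}$$

Choose a metric for which the differentials of the active radial functions are pairwise orthogonal on $W$. Such cometrics exist locally by $(*)$, and the condition is convex, so they can be patched together. Since
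$$h_i-h_j=\kappa(|y|)+\kappa(|x'|)-\kappa(|x|)-\kappa(|y'|),$$
the field $-\nabla G$ points outward along the faces of $W^-$ and inward along the other faces. Its Morse chain complex on $W$ therefore computes $H_*(W,W^-)$.

The functions $h_i,h_j$ vanish to infinite order on $K_{ij}$. Cutting off sufficiently near $K_{ij}$, we can extend $h_i^\varepsilon,h_j^\varepsilon$ to small functions on a closed manifold, namely the double of a compact piece of $N$. Use the almost complex structures of (B) near $K_{ij}$ as the Floer datum for this pair.

Both the Floer strips and the connecting gradient lines stay near $K_{ij}$. So (B) identifies $CF(L_i^\varepsilon,L_j^\varepsilon)$ with the Morse cochain complex of $-G$ on $W$. As $W\subset O_i$ is orientable, this is the Morse chain complex of $G$, with degree $n-\operatorname{ind}_G$.

For the perturbation $\psi_i=|y|^2-|x|^2$, the function $h_i^\varepsilon$ has a single critical point, of index $\dim x$. Thus $HF(L_0,L_i^\varepsilon)\cong\Bbbk$. Shift the grading of $L_i$ to put this group in degree zero. A critical point $p$ of $G$ then has degree
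$$|p|=l-\operatorname{ind}_G(p).\tag{12}$$

These degrees are available even if $E$ has no grading. All our polygons lie in a cotangent neighbourhood of $N$, which has its canonical grading.

By (11) and (12), $HF^0(L_i^\varepsilon,L_j^\varepsilon)$ has one summand $\Bbbk$ for each component of $K_{ij}$.

**Lemma 9.** *Under the product*
$$HF^0(L_i^\varepsilon,L_j^\varepsilon)\otimes HF^0(L_0,L_i^\varepsilon)\to HF^0(L_0,L_j^\varepsilon),$$
*a generator of each summand acts by $\pm1$.*

*Proof.* By local invariance we may use any perturbation (7). Choose a point $z_0$ in the interior of $Y(r)$, in the given component. Put
$$\psi_i=|y-y(z_0)|^2-R|x|^2,\qquad\psi_j=R|y'|^2-|x'-x'(z_0)|^2,$$
where $R$ is a large constant. Take the generic term in (7) to vanish near $z_0$.

Near $K_i$, the function $h_i^\varepsilon$ is strictly concave in $x$ and strictly convex in $y$. So $z_0$ is its only critical point. The same holds for $h_j^\varepsilon$, and both critical values are zero.

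By $(*)$ and Ehresmann's theorem, the map $(x,y')$ has a section over $D(3r/2)$ that passes through $z_0$ and lies in $\{|y|<r,\ |x'|<r\}$. Call its image $D_0$. It represents the generator of the given summand. On $D_0$,
$$|y-y(z_0)|+|x'-x'(z_0)|\le C(|x|+|y'|).$$
For large $R$ and small $\varepsilon$, it follows that $G<0$ on $D_0\setminus\{z_0\}$, and that the Hessian of $G$ is negative definite on $T_{z_0}D_0$. It is positive definite on the complementary space $T_{z_0}Y(r)$.

Thus $z_0$ is a nondegenerate critical point of index $l$. By the sublevel filtration, the class of $D_0$ is represented by a Morse cycle
$$\pm z_0+\sum_{G(p)<0}n_p\,p.$$

By (9), a triangle with input $p$ and with its other two corners at $z_0$ has area $G(p)$. So the terms in the sum contribute nothing, and $z_0$ contributes only the constant triangle.

That triangle has index zero by (12). An element of the kernel of its linearisation is a holomorphic triangle with linear Lagrangian boundary conditions, and so vanishes by Stokes' theorem. The constant triangle is therefore regular and counts $\pm1$. ∎

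Let $\mathcal A=\mathcal A(L_1^\varepsilon,\dots,L_m^\varepsilon)$. Let $\underline\Bbbk$ be the directed category with morphism space $\Bbbk$, in degree zero, for every $i\le j$, and with multiplication as composition.

The complexes $CF(L_0,L_i^\varepsilon)$ form an $\mathcal A$-module. Each is homotopy equivalent to $\Bbbk$. Homotopy transfer gives a module with all values $\Bbbk$, that is, an $A_\infty$-functor
$$\mathcal E:\mathcal A\to\underline\Bbbk.$$
By Lemma 9, $\mathcal E^1$ takes the value $\pm1$ on the generator of each summand of $H^0\mathcal A(i,j)$.

## 8. The functor to the flow category

Consider a directed $A_\infty$-category $\mathcal A$ on $1,\dots,m$. Suppose its morphism complexes for $i<j$ have finite bases in degrees $[-n,n]$, and that each basis element $p\in\mathcal A(i,j)$ is assigned a point $\ell(p)\in\overline M_{ij}$.

The *centre* of a composable tuple $(p_d,\dots,p_1)$ is $\ell(p_1)\cup\dots\cup\ell(p_d)$. Call $\mathcal A$ *$\theta$-controlled* if $\ell(p_0)$ is within $\theta$ of that centre whenever $p_0$ occurs in $\mu^d(p_d,\dots,p_1)$.

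The augmentation of singular chains defines a dg functor $\mathcal C\to\underline\Bbbk$.

**Lemma 10.** *There are constants $0<\theta\le\theta_0$, depending only on $n$ and the metrised flow category, such that every $\theta$-controlled $\mathcal A$ has the following properties.*

1. *Every $A_\infty$-functor $\mathcal E:\mathcal A\to\underline\Bbbk$ that is the identity on objects lifts to $\mathcal F:\mathcal A\to\mathcal C$, with each $\mathcal F^d(p_d,\dots,p_1)$ supported within $\theta_0$ of the centre.*
2. *Suppose two chain maps $\mathcal A(i,j)\to\mathcal C(i,j)$ send each $p$ to a chain supported within $\theta_0$ of $\ell(p)$. If their augmentations are homotopic, then so are the maps.*

*Proof.* The compact manifolds $\overline M_{ij}$ are uniformly locally contractible. So for each $\rho>0$ there is $\rho'>0$ such that every cycle of augmentation zero in a ball of radius $\rho'$ bounds in the concentric ball of radius $\rho$.

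For (1), construct $\mathcal F^d$ on tuples of basis elements, by increasing $d$ and then by decreasing total degree. The functor equation has the form
$$\partial\mathcal F^d(p_d,\dots,p_1)=\sum\pm\mathcal F(\dots,\mu(\dots),\dots)+\sum\pm\mathcal F(\dots)\,\mathcal F(\dots).$$
The right side has already been defined. The earlier equations and the $A_\infty$ relations show that it is a cycle. The functor equation for $\mathcal E$ shows that its augmentation is zero. By (1) of §2, it is supported within $\rho+\theta$ of the centre, where $\rho$ bounds the radii used earlier.

If the required chain has positive dimension, fill this cycle in a controlled larger ball. If it has dimension zero, take $\mathcal E^d(p_d,\dots,p_1)$ times the centre. If it has negative dimension, take zero.

The number of stages is bounded in terms of $m$ and $n$, independently of the number of basis elements. Hence the final radius tends to zero with $\theta$.

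For (2), lift the given homotopy of augmentations by the same induction on degree. This succeeds if $\theta_0$ is small enough. Fix such a $\theta_0$, and then choose $\theta$ for (1). ∎

### Proof of the Theorem

Choose the constants in the following order.

1. Take $\theta$ and $\theta_0$ from Lemma 10.
2. Take $r$ small enough for §§4–5, with the distances in (6) at most $\theta/3$. Then fix $T$ and the metrics of §7.
3. Take $\delta$ so that $W_{ij}$ contains the $2\delta$-neighbourhood of $K_{ij}$, and so that $\Gamma_{ij}$ and $\ell_{ij}$ vary by at most $\theta/3$ over distance $\delta$.
4. Use the perturbation of Lemma 8, with $\varepsilon$ small.

Assign to each generator $p$, viewed as a point of $W_{ij}$, the point $\ell_{ij}(p)$. Suppose $p_0$ occurs in $\mu^d(p_d,\dots,p_1)$. By Lemma 8, all the $p_k$ are within $\delta$ of $p_0$. By (5),
$$\Gamma_{i_0i_d}(p_0)=\bigcup_k\Gamma_{i_{k-1}i_k}(p_0).$$
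Together with (1) and (6), this shows that $\mathcal A$ is $\theta$-controlled. So Lemma 10 lifts the functor $\mathcal E$ of §7 to
$$\mathcal F:\mathcal A\to\mathcal C.$$

It remains to show that $\mathcal F^1$ is a quasi-isomorphism for each $i<j$. In the notation of §7, put
$$W^-_\varepsilon=W^-\cup\{G\le-C_0\varepsilon\}.$$
This set contains no critical point, and the negative gradient flow retracts it onto $W^-$.

Use the standard quasi-isomorphism from the Morse complex to singular chains,
$$\iota:\mathcal A(i,j)\to C_{l-*}(W,W^-_\varepsilon).$$
It sends $p$ to a fundamental chain of its compactified unstable manifold, truncated at level $-C_0\varepsilon$. By Lemma 8(3), $\iota(p)$ is supported within $\delta$ of $p$.

Since $\iota$ is a homotopy equivalence of free complexes, there is a cocycle $\beta\in C^l(W,W^-_\varepsilon)$ such that $\beta\circ\iota$ is homotopic to $\mathcal E^1$. By Lemma 9, $\beta$ evaluates to $\pm1$ on the fibre disc over each component in (11). Thus $\beta$ is a Thom class.

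With the usual shift signs, define the chain map
$$\mathcal G(p)=(\ell_{ij})_*\bigl(\iota(p)\frown\beta\bigr).$$
It is a quasi-isomorphism, by the Thom isomorphism and because $\ell_{ij}$ is a homotopy equivalence.

The chain $\mathcal G(p)$ is supported within $\theta_0$ of $\ell_{ij}(p)$, and the augmentation of $\mathcal G$ is $\beta\circ\iota$. By Lemma 10(2), $\mathcal F^1$ is homotopic to $\mathcal G$. So $\mathcal F$ is a quasi-isomorphism. Finally, $\mathcal A\simeq\mathcal A(V_1,\dots,V_m)$ by (A) and Lemma 2. ∎

## 9. Cotangent bundles and Johns's theorem

**Proof of the Corollary.** Giroux's Extension Theorem [G] gives a Lefschetz fibration on $T^*N$ that extends the Morse function. Its imaginary part is the pairing of a covector with the gradient, and its real part is homogeneous of degree one near infinity.

Homogeneity gives $|d\log|\zeta||\le C|d\pi|$ on horizontal planes near infinity, which implies (L2). With the sign of $\omega$ chosen as in (L1), $X$ is the cotangent lift of the negative gradient. By Lemma 3, its bounded complete trajectories lie in the zero section. So (H1) and (H2) hold.

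The zero section is gradable for the canonical grading of $T^*N$. Take $\Xi$ to be the pullback of $TN\oplus(\det TN)^{\oplus3}$. It is orientable, with $w_2(\Xi)=w_2(N)$, so $TN\oplus\Xi|_N$ is Pin. The Theorem now applies over $\mathbb Z$. ∎

By Fourel's theorem [Fo], the flow category of an adapted Morse–Smale pair on a closed manifold is equivalent to the exit path $\infty$-category of the stratification by stable manifolds. The Corollary therefore identifies the directed Fukaya category with the $\mathbb Z$-linearisation of that exit path category.

**Johns's theorem as a special case.** The fibration associated with the vanishing spheres of [J1] contains $N$ as an exact Lagrangian through all the critical points, and restricts there to the given Morse function, up to reparametrisation [J2, Theorem A].

There are only three critical values, so every connecting trajectory of $X$ starts at the maximum or ends at the minimum. The corresponding unstable or stable manifold of $X$ has dimension $n$. It thus coincides with that of $\nu$ and is open in $N$. Hence (H1) and (H2) are automatic.

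Johns uses paths in the lower half-plane, and the homology of his flow category depends only on the framed attaching link [J1, §3]. Apply the Theorem to $-\pi$, pass to the opposite category, and take ungraded homology over $\mathbb Z/2$. This recovers his Theorem B.
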